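\documentclass[11pt,a4paper,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Tab}{\mathbb{T}}
\newcommand{\Vx}{\mathbb{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Mbb}{\mathbb{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Law}{\mathsf{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Sbs}{\mathbf{Sbs}}
\newcommand{\QBS}{\mathbf{QBS}}
\newcommand{\BS}{\mathbf{BorelStoch}}
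\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Root}{\mathrm{Root}}
\newcommand{\kto}{\rightsquigarrow}

\begin{document}

\title{Information Flow on Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Causality and Positivity in Higher-Order Probability}
\maketitle

\begin{abstract}
Categorical probability rests on a chain of \emph{information flow axioms}: conditionals, causality,
relative positivity, positivity. Markov kernels between standard Borel spaces satisfy all four.
Quasi-Borel spaces, which add function spaces, satisfy none. We determine how much of this loss is
forced. A \emph{model} is any cartesian closed category with a commutative affine monad that
interprets the Borel maps and the Borel probability measures.

No model is causal, and so no model has conditionals. The witness is a random graph whose seed can be
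split in two different ways. Relative positivity can be kept: it holds on the topos of sheaves on
standard Borel spaces, for the monad of samplers modulo change of seed. Whether a \emph{well-pointed}
extension of Borel probability can be positive is independent of ZFC. If $V=L$ there is none. If all
projective sets are measurable, and also after adding $\aleph_1$ random reals to $L$, the category
of quasi-Borel spaces itself carries a relatively positive extension of the Giry monad.

The method comes from Forr\'e's sample-smooth spaces: a family of measures is the image of a sampler
at every test object, and identities between measures are proved by splitting the seed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A foundation for higher-order probabilistic programs has three things to supply. It must have
\emph{function spaces}. It must contain \emph{measure-theoretic probability}, with its continuous
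distributions and its discontinuous maps, such as the equality test on the reals. And it should
validate the \emph{rules of reasoning} about independence and almost sure equality that one uses at
first order. This paper determines how far the third demand is compatible with the other two.

\subsection*{What the axioms are for}

The rules in question were isolated by Fritz \cite{Fri20} as axioms for Markov categories.
\emph{Positivity} says that an outcome which is not random is independent of everything else.
\emph{Relative positivity} is its almost sure version. \emph{Causality} says that two kernels which
agree almost surely still agree when one also records where their input came from. By
\cite{Fri20,FGH23} they form a chain,
\begin{equation}
\label{eq:chain}
\text{conditionals}\ \Longrightarrow\ \text{causality}\ \Longrightarrow\
\text{relative positivity}\ \Longrightarrow\ \text{positivity}.
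\end{equation}
These axioms replace measure theory in the synthetic treatments of sufficient statistics, zero--one
laws and de Finetti's theorem; see the introduction of \cite{FGH23}.

\subsection*{The problem}

The standard foundation with function spaces is the category $\QBS$ of quasi-Borel spaces
\cite{HKSY17}, and its probability monad fails the weakest axiom in \eqref{eq:chain}. Sabok, Staton,
Stein and Wolman \cite{SSSW21} proved that, for a uniform real $x$, the random singleton $\{x\}$ has
the same law as the empty set. So it is not random. It is not independent of $x$ either, since it
contains $x$; see also \cite[\S3]{FGH23}. Kristel and Peterseim \cite{KP24} recover positivity on a
cartesian closed category of topological spaces, where every morphism is continuous.

These results leave the general question open. The proof in \cite{SSSW21} depends on one particular
way of identifying measures, and the construction in \cite{KP24} gives up the Borel maps.
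\begin{quote}
\emph{Which of the axioms \eqref{eq:chain} can hold in a cartesian closed extension of
measure-theoretic probability, if the category and the monad may be chosen freely?}
\end{quote}

\subsection*{The method}

Forr\'e \cite{For26} builds a probability monad for differentiable programs as follows. A family of
measures indexed by a test object is \emph{defined} to be the image of a sampler on that test object,
so that no representative ever has to be selected. The sample space satisfies
$\Omega\cong\Omega\times\Omega$, and every piece of monad structure is a rearrangement of seeds.

This argument uses very little about when two samplers have the same law. The notion of law is
therefore a parameter, and we vary it. In Section~\ref{sec:topos} an \emph{equality} of laws must
also be witnessed on the whole test object, by a change of seed. In Section~\ref{sec:pointwise} laws
are compared on projective events. In the other direction, an identity obtained by rearranging a seed
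holds whatever the notion of law. Section~\ref{sec:causal} finds such an identity that contradicts
causality.

\subsection*{What is proved}

A \emph{model} is defined in Definition~\ref{def:model}. It is \emph{pointwise} if morphisms out of a
standard Borel space are determined by their values, as they are in any category of structured sets.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.27\textwidth}p{0.25\textwidth}p{0.38\textwidth}@{}}
\toprule
\emph{axiom} & \emph{in some model} & \emph{in some pointwise model}\\
\midrule
conditionals, causality & no, Theorem~\ref{thm:causal} & no\\
relative positivity, \newline positivity & yes, Theorem~\ref{thm:topos} &
independent of ZFC, Corollary~\ref{cor:independent}\\
\bottomrule
\end{tabular}
\end{center}
The negative results assume no colimits, no fullness and no description of the monad. The models we
construct contain the Borel maps and the Markov kernels fully and faithfully. The independence
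statement needs no large cardinal.

\subsection*{Related work}

The closest results are \cite{SSSW21,FGH23,KP24}, described above. A monad of the kind used in
Section~\ref{sec:topos} goes back to \cite{SYW16}; our contribution there is its relative
positivity. Section~\ref{sec:related} credits the other ingredients.

\subsection*{Reader's guide}

Section~\ref{sec:models} has the definitions. Sections~\ref{sec:causal}, \ref{sec:topos} and
\ref{sec:L} can be read independently of one another. Section~\ref{sec:Q} reuses the formulas of
Section~\ref{sec:topos}. Forcing occurs only in Proposition~\ref{prp:R}.

\subsection*{Notation}

$\Sbs$ is the category of standard Borel spaces and Borel maps, and $\BS$ has the same objects with
Markov kernels as morphisms. The letters $S,T$ denote standard Borel spaces. The sample space is
$\Omega:=2^\N$ with the fair coin measure $U$, which is the Haar measure for coordinatewise addition
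modulo $2$. Separating even and odd coordinates gives a measure-preserving isomorphism
$\Theta:\Omega\to\Omega\times\Omega$. The section of $A\subseteq T\times S$ at $t$ is $A_t$.

\section{Models and Axioms}
\label{sec:models}

\subsection{The Axioms}

Let $\PP$ be a commutative affine monad on a category with finite products, with unit $\delta$ and
multiplication $\Mbb$. Its Kleisli category $\Kl(\PP)$ is a Markov category \cite{Fri20}. We write
$f:X\kto Y$ for $f:X\to\PP Y$, read ordinary morphisms as Kleisli morphisms through $\delta$, and put
$\langle f,g\rangle:=(f\otimes g)\circ\mathrm{copy}$. A \emph{state} is a morphism $1\kto X$.

\begin{Def}[Information flow axioms, \cite{Fri20,FGH23}]
\label{def:axioms}
For $p:A\kto X$ and $f,f':X\kto Y$ write $f=_pf'$ if
$\langle\id,f\rangle p=\langle\id,f'\rangle p$. Call $f$ \emph{$p$-almost surely deterministic} if
$\mathrm{copy}\circ f=_p\langle f,f\rangle$, and \emph{deterministic} if this holds for $p=\id$. The
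Markov category is
\begin{enumerate}
\item \emph{causal} if $h_1=_{gp}h_2$ implies $\langle\id,h_1\rangle g=_p\langle\id,h_2\rangle g$;
\item \emph{relatively positive} if $\langle\id,g\rangle f=_p\langle f,gf\rangle$ whenever $gf$ is
$p$-almost surely deterministic;
\item \emph{positive} if (2) holds for $p=\id$.
\end{enumerate}
\end{Def}

Applying (3) to a state $f$ and a projection $g$, and marginalising, gives the consequence we shall
use: \emph{a state on a product with one deterministic marginal is the product of its marginals}.

\subsection{Models}

\begin{Def}[Model]
\label{def:model}
A \emph{model} consists of a cartesian closed category $\Ccal$, a commutative affine monad $\PP$ on
it, a functor $J:\Sbs\to\Ccal$ preserving finite products, and a state $\hat\mu:1\to\PP JS$ for each
Borel probability measure $\mu$ on each $S$, such that
\begin{enumerate}
\item[(M1)] $\PP(Jf)\circ\hat\mu=\widehat{f_*\mu}$ for Borel $f$, and
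$\hat\mu\otimes\hat\nu=\widehat{\mu\otimes\nu}$;
\item[(M2)] the two Dirac measures on $2=\{0,1\}$ give different states.
\end{enumerate}
The model is \emph{pointwise} if two morphisms $JT\to X$ are equal whenever they agree on
$Jt:1\to JT$ for all $t\in T$. It is \emph{standard} if $J$ is full and faithful, preserves countable
products and coproducts, and extends to a full and faithful Markov functor $\BS\to\Kl(\PP)$ sending
$\mu$ to $\hat\mu$. It is called causal or (relatively) positive if $\Kl(\PP)$ is.
\end{Def}

We omit $J$ and the hats from now on. By affineness, a morphism that factors through a point $x$
pushes every state forward to $\delta x$.

\begin{Eg}[The familiar models]
Quasi-Borel spaces with the monad of \cite{HKSY17} form a standard pointwise model. Quasi-universal
spaces \cite{For21} form a pointwise model, and so do sample-smooth spaces \cite{For26}, with $J$
given by the rigid embedding $\flat$. A standard model on a well-pointed category is pointwise.
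\end{Eg}

\subsection{Four Classical Facts}

\begin{enumerate}
\item[(B1)] Every Markov kernel from $T$ to $S$ has the form $t\mapsto a(t,-)_*U$ for a Borel map
$a:T\times\Omega\to S$, \cite[Lemma 3.22]{Kal02}.
\item[(B2)] $\BS$ has conditionals: for a kernel from $T$ to $S\times S'$, regular conditional
distributions given the $S$-coordinate can be chosen as one kernel from $T\times S$ to $S'$,
\cite[\S11]{Fri20}.
\item[(B3)] For Borel $B\subseteq T\times\Omega$ the map $t\mapsto U(B_t)$ is Borel. If it is
everywhere positive, then $B$ contains the graph of a Borel map $T\to\Omega$,
\cite[17.25, 18.7]{Kec95}.
\item[(B4)] Let $\equiv$ be an analytic equivalence relation on $S$, and let $A_0,A_1$ be analytic
sets such that no point of $A_0$ is equivalent to a point of $A_1$. Then some $\equiv$-invariant
Borel set contains $A_1$ and misses $A_0$, \cite[14.14]{Kec95}.
\end{enumerate}
For (B4), start from $A_1$ and alternately saturate and enlarge to a Borel set missing the saturation
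of $A_0$, using Lusin's separation theorem. The union of the resulting sequence is the required set.

\section{No Model is Causal}
\label{sec:causal}

We look for a random function $x$ and two arguments $u,v$ with $x(u)=x(v)$, each of which is, on its
own, independent of $x$. Evaluating $x$ at a fresh copy of $u$, or at a fresh copy of $v$, then gives
two almost surely equal kernels. The work lies in arranging that an observer who knows the seed of
$x$ can tell them apart.

\subsection{A Random Graph}

\begin{Def}[Tables and their graphs]
A \emph{position of level $n$} is a pair of binary words of length $n$. A \emph{table} is a map
$\sigma$ from the set of all positions to $\{0,1\}$. Let $\Tab$ be the space of tables, with the fair
coin measure $\lambda$.

The space $\Vx$ of \emph{vertices} is the disjoint union of a left and a right copy of $\Omega$, with
elements $u^\ell$ and $v^r$. A \emph{play} $p=\{u^\ell,v^r\}$ consists of one vertex from each side.
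Its position of level $n$ is $p|n:=(u|n,v|n)$, where $u|n=(u(0),\dots,u(n-1))$. For vertices $w,z$ on
opposite sides, the table $\sigma$ has an \emph{arc} $w\to z$ if
\begin{equation}
\label{eq:arc}
z(n)=\sigma\bigl(\{w,z\}|n\bigr)
\end{equation}
for all but finitely many $n$. Let $G_\sigma$ be the undirected graph on $\Vx$ whose edges are the
plays that carry an arc in at least one direction.
\end{Def}

One may think of two players who announce bits simultaneously. An arc points to a player who
eventually does what the table says.

\begin{Lem}[One seed, two splittings]
\label{lem:split}
For $(\sigma,u,v)\in\Tab\times\Omega\times\Omega$ let $p:=\{u^\ell,v^r\}$. Define tables
$\sigma_1,\sigma_2$ by
\[
\sigma_1(p|n):=v(n),\qquad \sigma_2(p|n):=u(n)\qquad(n\ge0),
\]
and by $\sigma_1=\sigma_2=\sigma$ at all other positions.
\begin{enumerate}
\item Under $\lambda\otimes U\otimes U$, both $(\sigma_1,u)$ and $(\sigma_2,v)$ have law
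$\lambda\otimes U$.
\item For every $(\sigma,u,v)$ the graphs $G_{\sigma_1}$ and $G_{\sigma_2}$ are equal, and $p$ is an
edge of them.
\end{enumerate}
\begin{proof}
(1) Fix $u$ and $N$, and restrict all tables to the levels below $N$. Every restricted table
$\sigma_1$ then comes from exactly $2^N$ pairs $(\sigma,v|N)$. Indeed, $v|N$ is determined by the
recursion $v(n)=\sigma_1(u|n,v|n)$, and $\sigma$ is determined except at the $N$ positions $p|n$,
where it is arbitrary. So $\sigma_1$ has law $\lambda$ for each fixed $u$. The claim for
$(\sigma_2,v)$ is symmetric.

(2) A play other than $p$ shares only finitely many positions with $p$, so it carries the same arcs
for $\sigma_1$ as for $\sigma_2$. The play $p$ carries the arc $u^\ell\to v^r$ for $\sigma_1$ and the
arc $v^r\to u^\ell$ for $\sigma_2$.
\end{proof}
\end{Lem}

\begin{Lem}[A typical vertex is the root of its component]
\label{lem:root}
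There is a Borel set $\Root\subseteq\Tab\times\Vx$ with the following properties.
\begin{enumerate}
\item For every vertex $z$, we have $(\sigma,z)\in\Root$ for $\lambda$-almost all $\sigma$.
\item For every table $\sigma$, each connected component of $G_\sigma$ contains at most one vertex
$z$ with $(\sigma,z)\in\Root$.
\end{enumerate}
\begin{proof}
Fix a vertex $z_0$. A \emph{pattern} consists of integers $k,m\ge0$ and binary words
$\tau_1,\dots,\tau_k,\tau$ of length $m$. Writing $\tau_0:=z_0|m$, we require $\tau\ne\tau_{k-1}$ if
$k\ge1$.

Given a pattern and a table, define $z_1,\dots,z_k$ in turn. The vertex $z_j$ lies on the side
opposite to $z_{j-1}$, begins with $\tau_j$, and continues by
$z_j(n)=\sigma(\{z_{j-1},z_j\}|n)$ for $n\ge m$. For $n\ge m$ let $W_n$ be the set of words $w$ of
length $n$, read on the side opposite to $z_k$, which extend $\tau$ and satisfy
\[
z_k(i)=\sigma\bigl(\{w,z_k\}|i\bigr)\qquad(m\le i<n).
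\]
Let $\Root$ be the set of $(\sigma,z_0)$ such that, for every pattern, some $W_n$ is empty. There are
countably many patterns, and each $W_n$ depends on finitely many bits of $(\sigma,z_0)$. Hence
$\Root$ is Borel.

(1) Fix a pattern, and let $\Fcal_n$ be generated by the entries of $\sigma$ of level below $n$. The
words $z_j|n$ and the set $W_n$ are $\Fcal_n$-measurable. The set $W_{n+1}$ consists of the two
extensions of each $w\in W_n$ that passes the test $\sigma(\{w,z_k\}|n)=z_k(n)$. The positions tested
are pairwise distinct and of level $n$. If $k=0$, the bit $z_k(n)$ is a constant. If $k\ge1$, it is
the entry of $\sigma$ at $\{z_{k-1},z_k\}|n$, and this position is not among those tested, because
$\tau\ne\tau_{k-1}$. In both cases, conditionally on $\Fcal_n$, the tests are independent and each is
passed with probability $1/2$. So $|W_n|$ is a Galton--Watson process in which an individual has $0$
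or $2$ children with equal probability. This process is critical and dies out almost surely.

(2) Let $(\sigma,z_0)\in\Root$. We claim that if $z_0\to z_1\to\dots\to z_k$ and $w\to z_k$ are arcs,
then $k\ge1$ and $w=z_{k-1}$. Suppose not. Choose $m$ so large that \eqref{eq:arc} holds from $m$ on
for all these arcs and, if $k\ge1$, that $w|m\ne z_{k-1}|m$. The pattern $\tau_j:=z_j|m$,
$\tau:=w|m$ reproduces the vertices $z_j$, and $w|n\in W_n$ for all $n\ge m$. This contradicts the
definition of $\Root$.

By the claim, $z_0$ has no incoming arc, and the set of vertices reachable from $z_0$ by directed
paths is closed under following arcs backwards. That set is therefore the whole component of $z_0$.
Each of its other vertices $z$ has an incoming arc, so $(\sigma,z)\notin\Root$, by the case $k=0$ of
the claim applied to $z$.
\end{proof}
\end{Lem}

\subsection{The Counterexample}

\begin{Prp}[A Borel invariant]
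\label{prp:c}
There is a Borel map $c:\Tab\times\Vx\times\Tab\to2$ such that, in the notation of
Lemma~\ref{lem:split},
\begin{equation}
\label{eq:c-inv}
c(\sigma_1,z,\rho)=c(\sigma_2,z,\rho),\qquad c(\sigma_1,u^\ell,\rho)=c(\sigma_2,v^r,\rho)
\end{equation}
for all $\sigma,u,v,z,\rho$, while $(\lambda\otimes U)$-almost everywhere
\begin{equation}
\label{eq:c-sep}
c(\sigma,u^\ell,\sigma)=1,\qquad c(\sigma,v^r,\sigma)=0 .
\end{equation}
\begin{proof}
Let $\equiv$ be the equivalence relation on $\Tab\times\Vx\times\Tab$ generated by all pairs
\[
(\sigma_1,z,\rho)\equiv(\sigma_2,z,\rho),\qquad(\sigma_1,u^\ell,\rho)\equiv(\sigma_2,v^r,\rho).
\]
The generating pairs form an analytic set, so $\equiv$ is analytic. By Lemma~\ref{lem:split}(2), a
generating step preserves the graph of the first coordinate, the component of the second coordinate
in that graph, and the third coordinate. Put
\[
A_1:=\{(\sigma,u^\ell,\sigma)\mid(\sigma,u^\ell)\in\Root\},\qquad
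A_0:=\{(\sigma,v^r,\sigma)\mid(\sigma,v^r)\in\Root\}.
\]
Equivalent points of $A_1$ and $A_0$ would have the same $\sigma$, and their two vertices would lie
in one component of $G_\sigma$. Lemma~\ref{lem:root}(2) excludes this. Let $c$ be the indicator of
the invariant Borel set given by (B4). Invariance is \eqref{eq:c-inv}, and \eqref{eq:c-sep} follows
from Lemma~\ref{lem:root}(1) and Fubini's theorem.
\end{proof}
\end{Prp}

\begin{Thm}[Function spaces exclude causality]
\label{thm:causal}
No model is causal. In particular no model has conditionals.
\begin{proof}
Form the exponentials $Y:=2^{\Tab}$ and $X:=Y^{\Vx}$ in $\Ccal$, and let $g:\Tab\to X$ be the
transpose of $c$, so that $g(\sigma)(z)(\rho)=c(\sigma,z,\rho)$. Let $h_1,h_2:X\kto Y$ be the
composites of $\id\otimes U:X\kto X\times\Omega$ with the morphisms $(x,u)\mapsto x(u^\ell)$ and
$(x,v)\mapsto x(v^r)$ respectively.

\emph{The kernels agree almost surely.} The state $\langle\id,h_i\rangle g\lambda$ is the
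push-forward of $\lambda\otimes U$ along $F_i:\Tab\times\Omega\to X\times Y$, where
\[
F_1(\sigma,u):=\bigl(g(\sigma),\,g(\sigma)(u^\ell)\bigr),\qquad
F_2(\sigma,v):=\bigl(g(\sigma),\,g(\sigma)(v^r)\bigr).
\]
By Lemma~\ref{lem:split}(1) and (M1), these two states are the push-forwards of
$\lambda\otimes U\otimes U$ along $(\sigma,u,v)\mapsto F_1(\sigma_1,u)$ and
$(\sigma,u,v)\mapsto F_2(\sigma_2,v)$. These two morphisms of $\Ccal$ are equal: after uncurrying,
their components are the images under $J$ of the Borel maps that \eqref{eq:c-inv} declares equal.
Hence $h_1=_{g\lambda}h_2$.

\emph{They differ once the table is recorded.} Causality would give
$\langle\id,h_1\rangle g=_\lambda\langle\id,h_2\rangle g$, an equality of two states on
$\Tab\times X\times Y$. Push both forward along $(\sigma,x,y)\mapsto y(\sigma)$. By (M1) the results
are the laws of $c(\sigma,u^\ell,\sigma)$ and of $c(\sigma,v^r,\sigma)$ under $\lambda\otimes U$. By
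\eqref{eq:c-sep} these are the Dirac measures at $1$ and at $0$, which contradicts (M2).

The last assertion follows from \eqref{eq:chain}.
\end{proof}
\end{Thm}

\begin{Rem}[Where the function space is used]
The element $g(\sigma)$ does not change when $\sigma_1$ is replaced by $\sigma_2$. It can nevertheless
be evaluated at a table $\rho$ supplied later. The first fact gives the almost sure equality, and the
second lets the recorded seed detect the difference. Only two exponentials are needed, and no
subobject or quotient.
\end{Rem}

\section{A Relatively Positive Model}
\label{sec:topos}

Let $\Ecal$ be the category of presheaves on $\Sbs$ that send countable disjoint unions to products.
These are the sheaves for the coverage by countable Borel partitions, so $\Ecal$ is a Grothendieck
topos. The Yoneda embedding $J$ is full and faithful and preserves countable products and coproducts.
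For $x\in X(T)$ and a Borel map $f:T'\to T$ we write $xf\in X(T')$ for the restriction, and we use
variables for it when convenient.

\subsection{Samplers and Changes of Seed}

\begin{Def}[Samplers]
A \emph{sampler} of $X\in\Ecal$ over $T$ is an element of $X(T\times\Omega^n)$ for some $n\ge0$. A
\emph{reseeding} over $T$ is a Borel map $\varphi:T\times\Omega^k\to T\times\Omega^n$ of the form
$(t,\omega)\mapsto(t,\varphi_t(\omega))$ in which every $\varphi_t$ carries $U^{\otimes k}$ to
$U^{\otimes n}$. For samplers $a,b$ over $T$ we write $a\approx b$ if $a\varphi=b\psi$ for some
reseedings $\varphi,\psi$ with a common domain.
\end{Def}

\begin{Lem}[Amalgamation]
\label{lem:amalg}
\leavevmode
\begin{enumerate}
\item If a Borel set $B\subseteq T\times\Omega^n$ has conull sections, some reseeding
$T\times\Omega^n\to T\times\Omega^n$ has its image in $B$.
\item Let $b:T\times\Omega^n\to S$ be Borel, and let $\mu_t$ be the law of $b(t,-)$. There is a Borel
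map $r:T\times S\times\Omega\to\Omega^n$ such that, for every $t$ and under $\mu_t\otimes U$, the
point $r(t,s,\omega')$ has law $U^{\otimes n}$ and $b(t,r(t,s,\omega'))=s$ almost surely.
\item Two samplers $a,b$ of a standard Borel space $S$ satisfy $a\approx b$ if and only if $a(t,-)$
and $b(t,-)$ have the same law for every $t$.
\item For every $X\in\Ecal$, the relation $\approx$ is an equivalence relation.
\end{enumerate}
\begin{proof}
(1) By (B3), $B$ contains the graph of a Borel map $e$. Take the identity on $B$, and send
$(t,\omega)\notin B$ to $(t,e(t))$.

(2) Apply (B2) to the joint law of $(b(t,\omega),\omega)$, and (B1) to the resulting conditional.
Then $(s,r(t,s,\omega'))$ has that same joint law, which gives both claims.

(3) Reseedings preserve laws. Conversely, suppose the laws agree and take $r$ from (2). The maps
\[
\varphi(t,\omega,\omega'):=(t,\omega),\qquad
\psi(t,\omega,\omega'):=\bigl(t,r(t,a(t,\omega),\omega')\bigr)
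\]
are reseedings, and $a\varphi=b\psi$ on a Borel set with conull sections. Precomposing with the
reseeding from (1) makes the equality exact.

(4) Only transitivity needs proof. Let $a\varphi=b\psi$ and $b\varphi'=c\psi'$. The maps $\psi$ and
$\varphi'$ are samplers of the same space $T\times\Omega^n$ with the same laws. By (3),
$\psi\theta=\varphi'\theta'$ for some reseedings $\theta,\theta'$. Hence
$a\varphi\theta=c\psi'\theta'$.
\end{proof}
\end{Lem}

\subsection{The Monad}

\begin{Def}[The object of measures]
\label{def:P}
For $X\in\Ecal$ let $\PP X(T)$ be the set of $\approx$-classes $[a]$ of samplers of $X$ over $T$. For
$f:T'\to T$ put $[a]f:=[a(f\times\id)]$.
\end{Def}

\begin{Prp}[Monad structure]
\label{prp:monad}
$\PP$ is a commutative affine monad on $\Ecal$, and $(\Ecal,\PP)$ is a standard model.
\begin{proof}
\emph{Objects.} A reseeding $\varphi$ over $T$ pulls back to the reseeding
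$(t',\omega)\mapsto(t',\varphi_{f(t')}(\omega))$ over $T'$, so restriction is well defined. Iterating
$\Theta$ gives measure-preserving maps $\Omega\to\Omega^n$. Hence every class has a representative on
$T\times\Omega$, and every equivalence has a witness with that domain. On a countable partition of
$T$, such representatives and witnesses can be chosen piece by piece and glued. So $\PP X$ is a
sheaf.

\emph{Structure.} For $f:X\to Y$ put $\PP f[a]:=[f(a)]$. Put $\delta x:=[x]$, a sampler with $n=0$,
and
\begin{equation}
\label{eq:tensor}
[a]\otimes[b]:=\bigl[\bigl(a(t,\omega_1),\,b(t,\omega_2)\bigr)\bigr].
\end{equation}
This is well defined because the two seeds can be reseeded separately.

An element of $\PP\PP X(T)$ is represented by an element of $\PP X(T\times\Omega^k)$, which is in
turn represented by some $a\in X(T\times\Omega^k\times\Omega^n)$. Define its image under $\Mbb$ to be
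the class of $a$, \emph{read as a sampler over $T$}. Suppose $b$ arises in the same way from the same
element. Then there are reseedings $\varphi,\psi$ over $T$, with a common domain $T\times\Omega^j$,
such that $a(\varphi\times\id)\approx b(\psi\times\id)$ over $T\times\Omega^j$. By Fubini's theorem a
reseeding over $T\times\Omega^j$ is also a reseeding over $T$, and so are $\varphi\times\id$ and
$\psi\times\id$. Hence $a\approx b$ over $T$, and $\Mbb$ is well defined. All these operations
commute with restriction in $T$ and with morphisms of $\Ecal$.

\emph{Laws.} Both unit laws return the sampler they start from. Both sides of the associativity law
send a sampler with three blocks of seeds to its class over $T$. The product \eqref{eq:tensor} is
associative and unital, and $\delta$ preserves it, already on representatives. Its symmetry, and its
compatibility with $\Mbb$, compare two samplers that differ by a permutation of blocks of seeds, which
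is a reseeding. So $\PP$ is a symmetric monoidal monad, that is, a commutative monad \cite{Koc72}.
Clearly $\PP1=1$.

\emph{Standardness.} By the Yoneda lemma, Kleisli morphisms $T\kto S$ are the elements of $\PP S(T)$.
By (B1) and Lemma~\ref{lem:amalg}(3), these correspond bijectively to Markov kernels. The Kleisli
composite of $[a]$ and $[b]$ is $[b(a(t,\omega_1),\omega_2)]$, which samples the composite kernel.
Formula \eqref{eq:tensor} samples the product kernel, and $\delta$ gives the Dirac kernels.
\end{proof}
\end{Prp}

\subsection{Relative Positivity}

\begin{Thm}[A relatively positive topos model]
\label{thm:topos}
The standard model $(\Ecal,\PP)$ is relatively positive. Its deterministic Kleisli morphisms are
exactly the morphisms of $\Ecal$. Thus $\BS$ embeds fully in a relatively positive Markov category
whose deterministic subcategory is a topos.
\begin{proof}
\emph{Relative positivity.} Let $p:A\kto X$, $f:X\kto Y$ and $g:Y\kto Z$, with $gf$ $p$-almost surely
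deterministic. Fix an element of $A(T)$. Represent its image under $p$ by $x\in X(T\times\Omega)$,
and the image of $x$ under $\langle\id,g\rangle f$ by
$(y,z)\in(Y\times Z)(T\times\Omega\times\Omega)$. On $T\times\Omega^3$ write $x$ for
$x(t,\omega_0)$, and $y_i,z_i$ for $y(t,\omega_0,\omega_i)$ and $z(t,\omega_0,\omega_i)$, where
$i=1,2$. The hypothesis and the desired conclusion read
\begin{align}
(x,z_1,z_1)&\approx(x,z_1,z_2),\label{eq:hyp}\\
(x,y_1,z_1)&\approx(x,y_1,z_2).\label{eq:concl}
\end{align}
Let $\varphi,\psi$ witness \eqref{eq:hyp}. Then $z_1\psi=z_1\varphi=z_2\psi$. So the pair $\psi,\psi$
witnesses \eqref{eq:concl}.

\emph{Deterministic morphisms.} The only reseedings into $T\times\Omega^0$ are the projections, and
these have sections. Hence $\delta$ is injective at every $T$. It remains to show that a value
$[a]\in\PP Z(T)$ of a deterministic morphism, with $a\in Z(T\times\Omega)$, lies in the image of
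$\delta$.

Put $a_i:=a(t,\omega_i)$. Determinism says $(a_1,a_1)\approx(a_1,a_2)$. As above, $a_1\psi=a_2\psi$
for a reseeding $\psi$ into $T\times\Omega^2$. Lemma~\ref{lem:amalg}(2) gives a Borel map $r$ with
\begin{equation}
\label{eq:section}
\psi_t\bigl(r(t,\omega_1,\omega_2,\omega')\bigr)=(\omega_1,\omega_2)
\end{equation}
for every $t$ and almost all $(\omega_1,\omega_2,\omega')$. By Fubini's theorem and (B3) there is a
Borel map $e:T\to\Omega$ such that, for every $t$, \eqref{eq:section} holds at $\omega_2=e(t)$ for
almost all $(\omega_1,\omega')$. By Lemma~\ref{lem:amalg}(1), let $\chi$ be a reseeding into the set
of those $(t,\omega_1,\omega')$. Restrict the equation $a_1\psi=a_2\psi$ along
$(t,\omega_1,\omega')\mapsto(t,r(t,\omega_1,e(t),\omega'))$, and then along $\chi$. The left side
becomes the restriction of $a$ along a reseeding, and the right side becomes $a(t,e(t))$. Hence
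$[a]=\delta\,a(t,e(t))$.
\end{proof}
\end{Thm}

\begin{Rem}[The price]
This model is not pointwise. The Borel maps into $\Omega$ with countable image form a proper subsheaf
that contains every point, so its classifying map agrees with ``true'' at all points. In
Definition~\ref{def:P}, likewise, two families of measures are equal only if one Borel family of
reseedings shows them to be. This is why the multiplication required no selection of witnesses. The
next section asks whether a pointwise model can do as well.
\end{Rem}

\section{Pointwise Models}
\label{sec:pointwise}

\subsection{Under \texorpdfstring{$V=L$}{V=L} None is Positive}
\label{sec:L}

Fix a positive pointwise model. Positivity keeps a random non-empty set apart from the empty set. We
turn this into an existential quantifier.

\begin{Def}[Displayed sets]
A subset $A\subseteq T$ is \emph{displayed} if there are an object $Y$, two different states
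$d_0,d_1:1\to\PP Y$ and a morphism $\chi:T\to\PP Y$ with $\chi(t)=d_1$ for $t\in A$ and
$\chi(t)=d_0$ for $t\notin A$.
\end{Def}

Write $\Gamma_0$ for the class of Borel sets and $\Gamma_n:=\boldsymbol\Pi^1_n$ for $n\ge1$. Each
$\Gamma_n$ contains the Borel sets and is closed under countable unions, countable intersections and
Borel preimages, \cite[\S37]{Kec95}.

\begin{Lem}[Making all non-empty sections translates of one another]
\label{lem:coset}
For every $A\subseteq T\times\Omega$ in $\Gamma_n$ there are a set $C\subseteq T\times\Omega$ in
$\Gamma_n$ and a subgroup $H\le\Omega$ such that $C_t$ is empty if $A_t$ is empty, and is a coset of
$H$ otherwise.
\begin{proof}
Identify the group $\Omega$ with the power set of the set of finite binary words, under symmetric
difference. Embed $T\times\Omega$ in $2^\N$ by a Borel injection, and send a sequence to the set of
its initial segments. This gives a Borel injection $e:T\times\Omega\to\Omega$ whose image is linearly
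independent over $\mathbb F_2$.

The finite subsets $F\subseteq T\times\Omega$ form a standard Borel space, being increasing tuples
for a Borel linear order. The map $s(F):=\sum_{z\in F}e(z)$ is a Borel injection. By the
Lusin--Souslin theorem it has Borel image and Borel inverse. Let $\partial F$ be the set of $t$ for
which $F_t$ has odd cardinality. Both $s$ and $\partial$ are additive for symmetric difference. Put
\[
C:=\{(t,s(F))\mid F\subseteq A,\ \partial F=\{t\}\},\qquad
H:=\{s(F)\mid F\subseteq A,\ \partial F=\emptyset\}.
\]
For each $k$, the pairs $(t,s(F))$ with $|F|=k$ and $\partial F=\{t\}$ form a Borel set, on which $C$
is an intersection of $k$ Borel preimages of $A$. So $C\in\Gamma_n$. If $A_t$ is empty, so is $C_t$.
If $(t,\omega)\in A$, then $C_t=e(t,\omega)+H$.
\end{proof}
\end{Lem}

\begin{Prp}[Positivity climbs the projective hierarchy]
\label{prp:displayed}
In a positive pointwise model, every projective subset of a standard Borel space is displayed.
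\begin{proof}
Borel sets are displayed by (M2), and complements of displayed sets are displayed. So it suffices to
assume that all sets in $\Gamma_n$ are displayed, and to display the projection $A'\subseteq T$ of a
set $A\subseteq T\times\Omega$ in $\Gamma_n$. We may assume $A'\ne\emptyset$.

Take $C$ from Lemma~\ref{lem:coset}, and let $\chi:T\times\Omega\to\PP Y$ display it, with states
$d_0\ne d_1$. Put $Z:=(\PP Y)^\Omega$ and define
\[
F:T\times\Omega\to Z,\qquad F(t,u)(g):=\chi(t,g+u).
\]
Let $\chi':T\to\PP Z$ be the Kleisli composite of $\id\otimes U$ with $F$, so that $\chi'(t)$ is the
push-forward of $U$ along $F(t,-)$. Let $o:1\to Z$ be the constant function with value $d_0$. Since
the model is pointwise, morphisms $\Omega\to Z$ can be compared by evaluating their transposes at the
points of $\Omega\times\Omega$.

If $t\notin A'$, then $F(t,-)$ is constant at $o$, so $\chi'(t)=\delta o$. If $t,t'\in A'$, then
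$C_t=C_{t'}+w$ for some $w$, so $F(t,u)=F(t',u+w)$. Translation invariance of $U$ gives
$\chi'(t)=\chi'(t')$.

It remains to show that this common value differs from $\delta o$. Suppose that $\chi'(t)=\delta o$
with $t\in A'$, and pick $w\in C_t$. The push-forward of $U$ along $u\mapsto(u,F(t,u))$ has the
deterministic marginal $\delta o$. By positivity it equals $U\otimes\delta o$. Push both states
forward along
\[
\Omega\times Z\to\PP Y,\qquad(u,f)\mapsto f(u+w).
\]
Since $F(t,u)(u+w)=\chi(t,w)=d_1$ and $o(u+w)=d_0$, we get $\delta d_1=\delta d_0$ in $\PP\PP Y$.
Applying $\Mbb$ gives $d_1=d_0$, a contradiction. So $\chi'$ displays $A'$.
\end{proof}
\end{Prp}

\begin{Thm}[No positive pointwise model in $L$]
\label{thm:L}
If $\Omega$ has a projective well-ordering of type $\omega_1$, then no pointwise model is positive.
In particular this is so if $V=L$.
\begin{proof}
Let $\prec$ be such an ordering, and suppose a pointwise model is positive. By
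Proposition~\ref{prp:displayed}, some $\chi:\Omega\times\Omega\kto Y$ displays
$\{(x,y)\mid y\prec x\}$, with states $d_0\ne d_1$.

Fix $x$. Then $\chi(x,y)=d_0$ for all $y$ outside a countable set $N$. Let $r:\Omega\to\Omega$ be the
identity off $N$ and send $N$ to a point outside $N$. It is Borel and preserves $U$, and
$\chi(x,r(-))$ is constant at $d_0$ because the model is pointwise. By (M1) and affineness,
$\chi(x,-)\circ U=d_0$. This holds for every $x$, so $\chi\circ(\id\otimes U)$ is constant at $d_0$,
again because the model is pointwise. Therefore $\chi\circ(U\otimes U)=d_0$.

For fixed $y$ we have $\chi(x,y)=d_1$ for all but countably many $x$. The same argument in the other
order gives $\chi\circ(U\otimes U)=d_1$, a contradiction.

Under $V=L$ the canonical well-ordering of the reals is $\boldsymbol\Delta^1_2$ and has type
$\omega_1$, \cite[Chapter 25]{Jec03}.
\end{proof}
\end{Thm}

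\subsection{Measuring Projective Sets}

For a real $a$ let $\Ran(a)$ be the set of points of $\Omega$ that are \emph{random over $L[a]$},
that is, that lie in no null Borel set coded in $L[a]$. We use the following standard properties;
see \cite{Sol70,Kun84} and \cite[Chapter 26]{Jec03}.
\begin{itemize}
\item The relation $x\in\Ran(a)$ is projective, and $\Ran(b)\subseteq\Ran(a)$ if $a\in L[b]$.
\item A measure-preserving Borel map coded in $L[a]$ sends $\Ran(a)$ into itself.
\item If $x\in\Ran(a)$ and $y\in\Ran(a\oplus x)$, then $\Theta^{-1}(x,y)\in\Ran(a)$.
\end{itemize}

\begin{Def}[Hypothesis (R)]
Every set $\Ran(a)$ is non-empty, and every projective $A\subseteq\Omega$ agrees with some Borel set
on some $\Ran(a)$.
\end{Def}

The next two statements adapt classical arguments \cite{Sol70,Sac69,Frd80}. We prove them in the form
we need.

\begin{Prp}[Consistency of (R)]
\label{prp:R}
Hypothesis (R) holds if all projective sets are Lebesgue measurable. It also holds in the extension
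of $L$ by the measure algebra $\BB$ of $2^{\omega_1}$.
\begin{proof}
In the first case every $\Ran(a)$ is conull, by Solovay's characterisation of
$\boldsymbol\Sigma^1_2$ measurability \cite[Chapter 26]{Jec03}. A measurable set agrees with a Borel
set outside a null Borel set, and we take for $a$ a code of the latter.

In the second case we use the factorisation of measure algebras \cite{Kun84}. Each real of the
extension lies in the model $M$ generated by a countable initial segment of the generic sequence.
This $M$ has the form $L[a]$ for a real $a$, and the whole extension is a $\BB$-generic extension of
$M$. In particular there are random reals over $M$. Let $A$ be defined by a projective formula $\phi$
with parameters in such an $M$, and work in $M$.

Let $\dot c$ name the first $\omega$ generic bits. The Boolean value $\|\phi(\dot c)\|$ is fixed by
every flip of finitely many of the other coordinates. By the zero--one law it equals
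$\|\dot c\in B\|$ for some Borel set $B$. So $\phi(\dot c)\leftrightarrow\dot c\in B$ is forced.

Now let a condition $p$ force that $\dot x$ is random over $M$. There is a countable set $I$ of
coordinates such that $p$ is a Borel subset of $2^I$ and $\dot x$ is given by a Borel map
$f:2^I\to\Omega$. Enlarge $I$ by countably infinitely many coordinates on which neither depends. Let
$\nu$ be the law of $f$ under the normalised measure on $p$. Since $p$ forces randomness,
$\nu\ll U$, so $\nu$ is equivalent to the restriction of $U$ to a Borel set $D$.

Because of the added coordinates, the conditional measures on the fibres of $f$ in $p$ are atomless.
By Rokhlin's theorem \cite{Rok52}, $p$ is then isomorphic modulo null sets to
$(\Omega\times\Omega,\nu\otimes U)$, by an isomorphism that turns $f$ into the first projection.
Together with a bijection of the remaining $\aleph_1$ coordinates, this gives an isomorphism from
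$\BB$ below $p$ to $\BB$ below $\|\dot c\in D\|$ which carries $\dot x$ to $\dot c$. Isomorphisms
preserve the Boolean values of formulas with parameters in $M$. Hence $p$ forces
$\phi(\dot x)\leftrightarrow\dot x\in B$. So $A$ and $B$ agree on $\Ran(a)$.
\end{proof}
\end{Prp}

\begin{Lem}[A measure on the projective sets]
\label{lem:m}
Assume (R). Then $U$ extends to a finitely additive probability $m$ on the projective subsets of
$\Omega$ such that:
\begin{enumerate}
\item $m(\varphi^{-1}A)=m(A)$ for every measure-preserving Borel map $\varphi:\Omega\to\Omega$;
\item for projective $A\subseteq T\times\Omega$ and $q\in[0,1]$, the set $\{t\mid m(A_t)>q\}$ is
projective;
\item for projective $A\subseteq\Omega\times\Omega$,
\[
m(\Theta^{-1}A)=\int_0^1m\{x\mid m(A_x)>q\}\,dq .
\]
\end{enumerate}
\begin{proof}
We first show that $\Ran(a)$ meets every Borel set $E$ of positive measure. Choose $b$ such that
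$L[b]$ contains $a$ and a code of $E$. The finite modifications of points of $E$ form a conull Borel
set coded in $L[b]$, which therefore contains any given $x\in\Ran(b)$. So some finite modification of
$x$ lies in $E\cap\Ran(b)$.

Put $m(A):=U(B)$, where $B$ is Borel and agrees with $A$ on some $\Ran(a)$. Finitely many parameters
can be joined into one. So by the previous paragraph $m$ is well defined, is finitely additive, and
extends $U$.

(1) Enlarge $a$ so that it codes $\varphi$. Then $\varphi^{-1}A$ and $\varphi^{-1}B$ agree on
$\Ran(a)$.

(2) By inner regularity and the first paragraph, $m(A_t)>q$ holds if and only if there are a real $a$
and a compact set $K$ with $U(K)>q$ and $K\cap\Ran(a)\subseteq A_t$. This condition is projective.

(3) Choose a Borel set $B\subseteq\Omega\times\Omega$ such that $\Theta^{-1}A$ and $\Theta^{-1}B$
agree on $\Ran(a)$. For $x\in\Ran(a)$ the sections $A_x$ and $B_x$ agree on $\Ran(a\oplus x)$, so
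$m(A_x)=U(B_x)$. Hence $m\{x\mid m(A_x)>q\}=U\{x\mid U(B_x)>q\}$ for every $q$, and the claim is
Fubini's theorem for $B$.
\end{proof}
\end{Lem}

\subsection{A Positive Monad on Quasi-Borel Spaces}
\label{sec:Q}

Assume (R). We describe a quasi-Borel space as a set $X$ with sets $X(T)$ of maps $T\to X$, the
\emph{plots}, which contain the constants and are closed under Borel precomposition and countable
Borel gluing. The category $\QBS$ is cartesian closed and well-pointed, and $\Sbs$ embeds in it fully
and faithfully, preserving countable products and coproducts \cite{HKSY17}.

\begin{Def}[Projective events and laws]
An \emph{event} of $X\in\QBS$ is a subset whose preimage under every plot is projective. The
\emph{law} of $a\in X(\Omega)$ is the function $\Law a(E):=m(a^{-1}E)$ on events. Put
\[
\QQ X:=\{\Law a\mid a\in X(\Omega)\},\qquad
\QQ X(T):=\{\,t\mapsto\Law\,a(t,-)\mid a\in X(T\times\Omega)\}.
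\]
\end{Def}

The three closure properties pass from $X$ to $\QQ X$, which is therefore a quasi-Borel space. By
Lemma~\ref{lem:m}(1), reseeding does not change laws. In particular a map in $X(\Omega^n)$ has a
well-defined law, computed through any measure-preserving Borel isomorphism $\Omega\cong\Omega^n$.

\begin{Thm}[A relatively positive monad on $\QBS$]
\label{thm:Q}
Under (R), $\QQ$ is a commutative affine monad on $\QBS$, and $(\QBS,\QQ)$ is a standard, pointwise,
relatively positive model.
\begin{proof}
\emph{Structure.} We use the formulas of Proposition~\ref{prp:monad}, and check that their values
depend only on laws. For the unit there is nothing to check. For the functor, preimages of events
under morphisms are events, and $\Law(fa)(E)=\Law a(f^{-1}E)$.

An element of $\QQ\QQ X$ is $\Gamma=\Law N$, where $N(\omega)=\Law\,a(\omega,-)$ for some
$a\in X(\Omega\times\Omega)$. Put $\Mbb\Gamma:=\Law(a\Theta)$. For an event $E$ of $X$, the set
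$\{\nu\mid\nu(E)>q\}$ is an event of $\QQ X$ by Lemma~\ref{lem:m}(2). By Lemma~\ref{lem:m}(3),
\[
\Law(a\Theta)(E)=\int_0^1m\{\omega\mid N(\omega)(E)>q\}\,dq=\int_0^1\Gamma\{\nu\mid\nu(E)>q\}\,dq ,
\]
which depends only on $\Gamma$.

Put $\Law a\otimes\Law b:=\Law((a\times b)\Theta)$. The sections of an event $E\subseteq X\times Y$
are events, and
\[
\Law\bigl((a\times b)\Theta\bigr)(E)=\int_0^1m\{\omega\mid\Law b(E_{a(\omega)})>q\}\,dq .
\]
So the product depends on $b$ only through its law. Exchanging the two halves of the seed shows the
same for $a$.

Applied to plots, these operations are given by the samplers of Proposition~\ref{prp:monad}, so they
are morphisms. The equations of a commutative affine monad hold as they did there, since reseeding
does not change laws.

\emph{Standardness.} Restricting laws to Borel events sends $\QQ S(T)$ to Markov kernels. This map is
surjective by (B1) and injective by Lemma~\ref{lem:amalg}(3). It respects composition and products as
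in Proposition~\ref{prp:monad}. The model is pointwise because morphisms are maps of sets.

\emph{Relative positivity.} Let $p,f,g$ be as in the proof of Theorem~\ref{thm:topos}, and fix a
point of $A$. Form $x,y_1,z_1,z_2$ as there, now with $T=1$, so that they are maps on $\Omega^3$. The
hypothesis is that $(x,z_1,z_1)$ and $(x,z_1,z_2)$ have the same law. Given an event
$E\subseteq X\times Y\times Z$, put
\[
E':=\bigl\{(\xi,\zeta,\zeta')\ \big|\ \forall\omega\in\Omega^3:\
(\xi,y_1(\omega),\zeta)\in E\iff(\xi,y_1(\omega),\zeta')\in E\bigr\}.
\]
The preimage of $E'$ under a plot of $X\times Z\times Z$ arises from a projective set by one
universal quantifier. So $E'$ is an event. It contains every triple $(\xi,\zeta,\zeta)$. By the
hypothesis, $(x,z_1,z_2)\in E'$ on a set of $m$-measure one. On that set, $(x,y_1,z_1)\in E$ if and
only if $(x,y_1,z_2)\in E$. Hence these two maps have the same law, as required.
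\end{proof}
\end{Thm}

\begin{Cor}[Independence]
\label{cor:independent}
If ZFC is consistent, then it neither proves nor refutes any of the following statements.
\begin{enumerate}
\item Some pointwise model is positive.
\item Some standard model on a well-pointed category is positive.
\item Some monad makes $\QBS$, with its usual embedding of $\Sbs$, a positive standard model.
\end{enumerate}
The same holds with ``relatively positive'' in place of ``positive''.
\begin{proof}
All six statements fail in $L$, by Theorem~\ref{thm:L}. All six hold in a forcing extension of $L$,
by Proposition~\ref{prp:R} and Theorem~\ref{thm:Q}.
\end{proof}
\end{Cor}

\begin{Rem}[The random singleton]
The preimage of $\{\emptyset\}\subseteq2^\Omega$ under a plot is coanalytic. So $\{\emptyset\}$ is an
event in our sense, and $\QQ$ distinguishes a random singleton from the empty set. The monad of
\cite{HKSY17} admits only events with Borel preimages, and identifies the two. The proof of
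Theorem~\ref{thm:Q} spends one further quantifier on each event, which is why it uses the whole
projective hierarchy. By Proposition~\ref{prp:displayed}, that hierarchy appears in every positive
pointwise model.
\end{Rem}

\section{Discussion}
\label{sec:discussion}

\subsection{Status of the Results}

Theorems~\ref{thm:causal} and \ref{thm:topos} are theorems of ZFC. Together they place the boundary
in \eqref{eq:chain} between causality and relative positivity. Theorems~\ref{thm:L} and \ref{thm:Q}
carry set-theoretic hypotheses, and each shows that the other cannot be proved outright.

The results have three limits.
\begin{itemize}
\item A model interprets all Borel maps. The negative theorems say nothing about categories with only
continuous maps, such as that of \cite{KP24}, or with only discrete probability.
\item The map $c$ of Proposition~\ref{prp:c} comes from a separation theorem. We do not claim that it
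is definable in any particular programming language.
\item We identify the deterministic morphisms only in the topos model. For $\QQ$ the unit is not
injective on every quasi-Borel space, as the indiscrete two-point space shows.
\end{itemize}

\subsection{Relation to Other Work}
\label{sec:related}

The failure of positivity, and hence of all the axioms \eqref{eq:chain}, for the usual monad on
$\QBS$ is due to \cite{SSSW21,FGH23}. Those arguments use the equality of a random singleton with the
empty set, which fails in the two models constructed here. Theorem~\ref{thm:causal} does not use it.
The random coset in Proposition~\ref{prp:displayed} is a variant of that random singleton. That
relative positivity does not imply causality is known from \cite{FGH23}; Theorems~\ref{thm:causal}
and \ref{thm:topos} give an example that contains $\BS$. The result of \cite{KP24} is stated as
strong affineness of the monad, the monadic counterpart of positivity.

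The definition of families of measures by samplers at every test object, with seed splitting as the
proof technique, is taken from \cite{For26}, which builds on \cite{HKSY17,For21}. That paper does not
study these axioms beyond asking when its own monad has conditionals. Extensions of the Giry monad to
product-preserving presheaves appear in \cite{SYW16}, and a general construction of this kind is in
\cite{AFK24}. Definition~\ref{def:P} is a sampler version of them. Amalgamation of sample spaces also
underlies Simpson's probability sheaves \cite{Sim17}, on which \cite{HWR26} bases a different
higher-order semantics. Comparing laws on non-smooth quotients by couplings is an idea of Tsirelson
\cite{Tsi06}.

Rewriting a random table along one play, as in Lemma~\ref{lem:split}, is modelled on the spine
construction for branching processes \cite{LPP95}. The last step of Theorem~\ref{thm:L} is
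Sierpi\'nski's counterexample to the exchange of iterated integrals \cite{Sie20}. Measuring definable
sets through random reals goes back to Solovay and Sacks \cite{Sol70,Sac69}, and consistent Fubini
theorems for non-measurable functions to Friedman \cite{Frd80}.

\subsection{Open Questions}

\begin{enumerate}
\item \textbf{The exact hypothesis.} A positive pointwise model exists under (R), and does not exist
if there is a projective well-ordering of type $\omega_1$. Is its existence equivalent to a Fubini
property of the projective sets?
\item \textbf{Fewer maps.} Does Theorem~\ref{thm:causal} survive if only piecewise analytic maps are
interpreted, as in \cite{HLMS23}?
\item \textbf{Recursion.} Is there a relatively positive standard model that also supports recursive
types?
\end{enumerate}

\end{document}
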